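\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hH}{\mathrm{H}^{2}}
\newcommand{\caap}{\mathrm{cap}}

\begin{document}

\title[Contact points and Schatten classes]{Contact points and Schatten classes:\\ two elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benazzouz, El-Fallah, Kellay and Mahzouli characterized the Schatten class composition operators on the Hardy space induced by regular outer symbols with one contact point. We give a short proof of their theorem, for all $p>0$ and under weaker hypotheses, from subordination and the min--max principle. We also give a short proof of their theorem on the capacity of contact sets in weighted Dirichlet spaces.
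\end{abstract}

\maketitle

\section{Introduction}

This note concerns the singular values of composition operators whose symbol touches the unit circle. Write $\DD$ for the open unit disc and $\TT$ for its boundary. For $0<\alpha\le 1$, define $c_n$ by $(1-z)^{-\alpha}=\sum_{n\ge0}c_nz^n$, so that $c_n$ is comparable to $(1+n)^{\alpha-1}$. The weighted Dirichlet space $\cD_\alpha$ is the Hilbert space of holomorphic functions on $\DD$ with
$$
\|f\|_\alpha^2=\sum_{n\ge0}|\widehat f(n)|^2/c_n<\infty .
$$
Its reproducing kernel is $K_w(z)=(1-\overline wz)^{-\alpha}$. The choice of an equivalent Hilbert norm affects none of the statements below. For $\alpha=1$ we obtain the Hardy space $\hH$, and we drop the subscript from the norm.

A holomorphic map $\varphi:\DD\to\DD$ induces the operator $C_\varphi f=f\circ\varphi$. Its contact set $E_\varphi$ is the set of points of $\TT$ at which $\varphi$ has a nontangential limit of modulus one. A compact operator $T$, with singular values $s_1(T)\ge s_2(T)\ge\cdots$, lies in the Schatten class $\cS_p$ when $\sum_k s_k(T)^p<\infty$. We put $n(\lambda,T)=\#\{k: s_k(T)>\lambda\}$. Summing a geometric series shows that, for any fixed $\lambda>0$,
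\begin{equation}\label{count}
T\in\cS_p\iff \sum_{m\ge0}2^{-mp}\,n(\lambda2^{-m},T)<\infty .
\end{equation}
We use two consequences of the min--max principle \cite[Chapter II]{GK}:
\begin{itemize}
\item if $\|Tf\|\le\lambda\|f\|$ on a closed subspace of codimension $d$, then $s_{d+1}(T)\le\lambda$, that is, $n(\lambda,T)\le d$;
\item if $\|Sf\|\le\|Tf\|$ for all $f$, then $s_k(S)\le s_k(T)$ for all $k$.
\end{itemize}

Benazzouz, El-Fallah, Kellay and Mahzouli \cite{BEKM} proved two principal theorems on contact points. In Section 2 we prove the first \cite[Theorem 3.6]{BEKM}, which characterizes membership in $\cS_p(\hH)$ for outer symbols with one contact point. The original proof determines the harmonic conjugate of $\log|\varphi|$ up to a small error, estimates the pull-back measure of every dyadic Carleson box, and applies Luecking's criterion \cite{L} in the form given in \cite{LLQR1}. The proof below uses no Carleson measures and no Schatten class criterion, and a one-sided bound for $|1-\varphi|$ replaces the analysis of the conjugate function. In Section 3 we prove the second theorem \cite[Theorem 4.1]{BEKM}, on the capacity of $E_\varphi$, by testing $C_\varphi$ on monomials.

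Bounding singular values from above by restricting to $B\hH$, with $B$ a finite Blaschke product, is a known method; see Parfenov \cite{P} and Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR2}. Products with multiple zeros along a radius, like ours, are used in \cite[Theorem 2.3]{LQR}. The closest work is that of Queff\'elec and Seip \cite{QS}, who apply the method to the same kind of symbol as we do. The lower bounds in \cite{LQR,QS} rest on interpolating sequences. Here the Blaschke products that give the upper bound also give the lower bound, once they are combined with a Hilbert--Schmidt norm. For two-sided estimates through traces of Toeplitz operators, see El-Fallah and El Ibbaoui \cite{EE}.

Throughout, $A\lesssim B$ stands for $A\le CB$, where $C$ may depend on the symbol, on $p$, on $\alpha$ and, in Section 3, on a fixed measure. If the reverse estimate holds too, we write $A\asymp B$.

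\section{Outer symbols with one contact point}

Let $h$ be continuous and increasing on $[0,\pi]$, with $h(0)=0$ and $h>0$ on $(0,\pi]$. Our only regularity assumption is that, for some $M>0$ and $\delta\in(0,1)$, the function $h$ is differentiable on $(0,\delta)$ and
\begin{equation}\label{hyp}
th'(t)\le Mh(t),\qquad 0<t<\delta .
\end{equation}
Let $\varphi$ be an outer function with $|\varphi(e^{it})|=e^{-h(|t|)}$ for almost every $t\in[-\pi,\pi]$.

\begin{thm}\label{main}
Under these assumptions the following hold.
\begin{enumerate}
\item $C_\varphi$ is compact on $\hH$ if and only if
$$\int_0^\pi\frac{h(t)}{t^2}\,dt=\infty .$$
\item For every $p>0$, $C_\varphi\in\cS_p(\hH)$ if and only if
\begin{equation}\label{crit}
\int_0^1\frac{dt}{h(t)\Big(\displaystyle\int_t^\pi\frac{h(s)}{s^2}\,ds\Big)^{p/2-1}}<\infty .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The admissible functions of \cite{BEKM} satisfy $th'(t)\asymp h(t)$, hence \eqref{hyp}. The other hypotheses of \cite[Theorem 3.6]{BEKM} are not needed. These are concavity or convexity, $t^2=o(h(t))$, and $h(t)=o\big(t\int_t^\pi h(s)s^{-2}ds\big)$.

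In \cite{BEKM} the outer integral in \eqref{crit} is written over $(0,\pi)$. It has to be read as a condition at the origin, because for $p\ge4$ it diverges at $\pi$ whatever $h$ is. For $p<4$ the two ways of writing it are equivalent.
\end{rem}

The examples of \cite[Corollary 3.7]{BEKM} are recovered by evaluating the integrals.

\begin{cor}
Suppose that $h(t)=t\log^a(1/t)$ near $0$. If $a>-1$, then $C_\varphi\in\cS_p(\hH)$ exactly when $p>4/(a+1)$. If $a=-1$, then $C_\varphi$ is compact and lies in no Schatten class.
\end{cor}

We now prepare the proof of the theorem. Set $h(t)=h(\pi)$ for $t>\pi$, and
$$
L(t)=\int_t^\infty\frac{h(s)}{s^2}\,ds=\int_t^\pi\frac{h(s)}{s^2}\,ds+\frac{h(\pi)}{\pi},\qquad 0<t\le\pi .
$$
Both $h$ and $L$ are extended as even functions. Condition \eqref{crit} is equivalent to
\begin{equation}\label{crit2}
\int_{-\pi}^{\pi}\frac{L(t)^{1-p/2}}{h(t)}\,dt<\infty .
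\end{equation}
On $(0,\pi]$ the function $L$ decreases, while $tL(t)=\int_1^\infty h(tx)x^{-2}dx$ increases. By \eqref{hyp}, $t^{-M}h(t)$ decreases near $0$. Therefore, for $0<t\le\pi$,
\begin{equation}\label{basic}
h(t)\le tL(t)\le h(\pi),\qquad L(t/2)\asymp L(t),\qquad h(t/2)\asymp h(t).
\end{equation}

Multiplying $\varphi$ by a unimodular constant multiplies $C_\varphi$ by a unitary operator. So we may assume that $\varphi=e^{-F}$, where $F$ is the Herglotz integral of $h$. Since $h$ is even,
\begin{equation}\label{herglotz}
F(z)=\frac{1-z^2}{\pi}\int_0^\pi\frac{h(t)\,dt}{(1-ze^{it})(1-ze^{-it})},\qquad z\in\DD .
\end{equation}
In particular $\varphi(\overline z)=\overline{\varphi(z)}$, and $0<\varphi<1$ on $(0,1)$. We shall also use the elementary estimate of the Poisson kernel
\begin{equation}\label{poisson}
\frac{1-a^2}{|1-ae^{it}|^2}\asymp\frac{\theta}{\theta^2+t^2},\qquad a=e^{-\theta},\quad 0<\theta\le\pi,\quad |t|\le\pi .
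\end{equation}

The first lemma contains all that we need to know about the symbol.

\begin{lem}\label{symbol}
For $0<\theta\le\pi$ we have
$$
1-\varphi(e^{-\theta})\asymp\theta L(\theta)\qquad\text{and}\qquad
|1-\varphi(e^{\pm i\theta})|\lesssim\theta L(\theta),
$$
the second estimate holding wherever the radial limit exists.
\end{lem}

\begin{proof}
By \eqref{herglotz} and \eqref{poisson},
$$
F(e^{-\theta})\asymp\theta\int_0^\pi\frac{h(t)\,dt}{\theta^2+t^2}\asymp\theta\int_0^\infty\frac{h(t)\,dt}{\theta^2+t^2}.
$$
The last integral lies between $L(\theta)/2$ and $h(\theta)/\theta+L(\theta)\le2L(\theta)$. Since $F(e^{-\theta})$ is bounded, the first estimate follows.

The second estimate is trivial for $\theta\ge\delta/2$. Let $\theta<\delta/2$ and $z=\rho e^{i\theta}$, with $1/2\le\rho<1$. Then $|1-ze^{\pm it}|\gtrsim|t\pm\theta|$ for $0\le t\le\pi$. Formula \eqref{herglotz} reproduces constants, so
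$$
|F(z)-h(\theta)|\lesssim|1-z^2|\int_0^\pi\frac{h(t)-h(\theta)}{t^2-\theta^2}\,dt .
$$
The integrand is nonnegative. For $t\le2\theta$ it is $\lesssim h(\theta)/\theta^2$: use monotonicity if $t\le\theta/2$, and the mean value theorem with \eqref{hyp} and \eqref{basic} otherwise. For $t\ge2\theta$ it is $\lesssim h(t)/t^2$. Hence the integral is $\lesssim L(\theta)$. As $\operatorname{Re}F\ge0$,
$$|1-\varphi(z)|\le|F(z)|\lesssim h(\theta)+|1-z^2|L(\theta).$$
Now let $\rho\to1$ and use \eqref{basic}.
\end{proof}

For a Borel set $E\subset[-\pi,\pi]$, define $T_E:\hH\to L^2([-\pi,\pi],dt/2\pi)$ by
$$T_Ef(t)=\mathbf 1_E(t)\,f(\varphi(e^{it})).$$
Computing the Hilbert--Schmidt norm on the monomials gives
\begin{equation}\label{HS}
\|T_E\|_{\cS_2}^2=\frac1{2\pi}\int_E\frac{dt}{1-|\varphi(e^{it})|^2}\asymp\int_E\frac{dt}{h(t)} .
\end{equation}
The operator norm is controlled by Littlewood's subordination argument \cite{S}, applied at the point $e^{-\theta}$ instead of the origin.

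\begin{lem}\label{norm}
If $0<\theta\le\pi$ and $E\subset[-\theta,\theta]$, then $\|T_E\|^2\lesssim1/L(\theta)$.
\end{lem}

\begin{proof}
Let $f\in\hH$, and let $u$ be the Poisson integral of the boundary values of $|f|^2$. Then $|f(w)|^2\le u(w)\le2\|f\|^2/(1-|w|)$ on $\DD$. Thus $u\circ\varphi$ is a harmonic majorant of $|f\circ\varphi|^2$. With $a=e^{-\theta}$, estimate \eqref{poisson} and Lemma \ref{symbol} give
$$
\frac{\|T_Ef\|^2}{\theta}\lesssim\int_{-\pi}^{\pi}\frac{1-a^2}{|1-ae^{it}|^2}\,|f(\varphi(e^{it}))|^2\frac{dt}{2\pi}\le u(\varphi(a))\lesssim\frac{\|f\|^2}{\theta L(\theta)} .\qedhere
$$
\end{proof}

The last lemma explains the role of the measure $(L/h)\,dt$ in \eqref{crit2}.

\begin{lem}\label{blaschke}
Let $0<\theta\le\pi$ and $I=\{t:\theta/2<|t|\le\theta\}$. There is a Blaschke product $b$ of degree $\asymp\int_I(L/h)\,dt$ such that $|b(\varphi(e^{it}))|\le1/4$ for almost every $t\in I$.
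\end{lem}

\begin{proof}
Put $N=\theta L(\theta)/h(\theta)$. By \eqref{basic}, $N\ge1$ and $N\asymp\int_I(L/h)\,dt$. Let $r=\varphi(e^{-\theta})$ and $w=\varphi(e^{it})$, with $t\in I$. By Lemma \ref{symbol}, $1-r^2\asymp\theta L(\theta)$ and
$$|1-rw|\le(1-r)+|1-w|\lesssim\theta L(\theta).$$
Also $1-|w|^2\asymp h(\theta)$. Hence, for a constant $\gamma>0$,
$$
1-\Big|\frac{w-r}{1-rw}\Big|^2=\frac{(1-r^2)(1-|w|^2)}{|1-rw|^2}\ge\frac{\gamma}{N}.
$$
Take $b(z)=\big(\frac{z-r}{1-rz}\big)^{\nu}$ with $\nu=\lceil3N/\gamma\rceil$. Then $|b(w)|\le e^{-3/2}<1/4$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
1) Suppose that $L$ is unbounded. The operator $T_{\{|t|>\theta\}}$ is Hilbert--Schmidt by \eqref{HS}, and $\|T_{[-\theta,\theta]}\|\to0$ as $\theta\to0$ by Lemma \ref{norm}. So $C_\varphi$ is compact.

Conversely, suppose that $C_\varphi$ is compact, and let $a=e^{-\theta}$. As $\theta\to0$, the normalized kernels $K_a/\|K_a\|$ tend weakly to zero. Since $C_\varphi^*K_a=K_{\varphi(a)}$, Lemma \ref{symbol} gives
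$$
\frac1{L(\theta)}\asymp\frac{1-a^2}{1-\varphi(a)^2}=\frac{\|C_\varphi^*K_a\|^2}{\|K_a\|^2}\longrightarrow0 .
$$

\medskip
2) If $L$ is bounded, then $C_\varphi$ is not compact. In that case $L\asymp1$ and $h(t)\lesssim|t|$, so \eqref{crit2} fails as well. Assume from now on that $L$ is unbounded.

We group the dyadic intervals according to the size of $L$. Let $\theta_n=2^{-n}\pi$, $n\ge0$. For $m\ge0$, let $G_m$ be the union of the finitely many sets $\{\theta_{n+1}<|t|\le\theta_n\}$ for which $4^m\le L(\theta_n)/L(\pi)<4^{m+1}$. Then $L\asymp4^m$ on $G_m$. Writing $T_m=T_{G_m}$, we have
$$\|C_\varphi f\|^2=\sum_{m\ge0}\|T_mf\|^2 .$$
Let $B_m$ be the product of the Blaschke products that Lemma \ref{blaschke} attaches to the pieces of $G_m$, and let $d_m$ be its degree. Then $|B_m\circ\varphi|\le1/4$ almost everywhere on $G_m$, and $d_m\asymp\int_{G_m}(L/h)\,dt$. So \eqref{crit2} is equivalent to
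\begin{equation}\label{crit3}
\sum_{m\ge0}2^{-mp}d_m<\infty .
\end{equation}
Multiplication by $B_m$ is an isometry of $\hH$. Hence Lemma \ref{norm} and \eqref{HS} provide constants $A,c>0$ such that, for all integers $m,l\ge0$,
\begin{align}
\|T_mf\|&\le A\,2^{-m}4^{-l}\|f\|\qquad\text{for } f\in B_m^l\hH,\label{up}\\
\|T_m\|_{\cS_2}^2&\ge c\,4^{-m}d_m.\label{low}
\end{align}
The rest of the proof uses only these two inequalities, and the fact that $B\hH$ has codimension $\deg B$ when $B$ is a finite Blaschke product.

\smallskip
\emph{Sufficiency.} Fix $m$, and let $B=\prod_{j<m}B_j^{m-j}$ and $f\in B\hH$. Apply \eqref{up} to $T_j$, with $l=m-j$ if $j<m$ and with $l=0$ if $j\ge m$. In both cases
$$\|T_jf\|\le A\,2^{-m}2^{-|m-j|}\|f\|.$$
Summing the squares, we get $\|C_\varphi f\|\le2A\,2^{-m}\|f\|$. By the min--max principle,
$$
n(2A\,2^{-m},C_\varphi)\le\deg B=\sum_{j<m}(m-j)d_j .
$$
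Therefore
$$
\sum_{m}2^{-mp}\,n(2A\,2^{-m},C_\varphi)\le\Big(\sum_{l\ge1}l\,2^{-lp}\Big)\sum_{j}2^{-jp}d_j ,
$$
and by \eqref{count}, condition \eqref{crit3} implies $C_\varphi\in\cS_p(\hH)$.

\smallskip
\emph{Necessity.} By \eqref{up} and the min--max principle, $s_k(T_m)\le A\,2^{-m}4^{-l}$ whenever $k>ld_m$. Thus $\sum_ks_k(T_m)\le2A\,2^{-m}d_m$. Let $\varepsilon=c/(4A)$. In \eqref{low}, separate the singular values that are at most $\varepsilon2^{-m}$ from the others:
$$
c\,4^{-m}d_m\le\sum_ks_k(T_m)^2\le\varepsilon2^{-m}\cdot2A\,2^{-m}d_m+A^24^{-m}\,n(\varepsilon2^{-m},T_m).
$$
The first term on the right is half of the left-hand side. Since $\|T_mf\|\le\|C_\varphi f\|$, we obtain
$$
\frac{c}{2A^2}\,d_m\le n(\varepsilon2^{-m},T_m)\le n(\varepsilon2^{-m},C_\varphi).
$$
By \eqref{count}, $C_\varphi\in\cS_p(\hH)$ implies \eqref{crit3}.\hfill$\Box$

\section{Schatten classes $\cS_p(\cD_\alpha)$ and contact sets}

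In this section $0<\alpha<1$, and $\varphi$ is an arbitrary holomorphic self-map of $\DD$. A Borel set $E\subset\TT$ has positive $\alpha$-capacity, written $\caap_\alpha(E)>0$, when some closed subset of $E$ carries a probability measure $\mu$ of finite energy
$$
I_\alpha(\mu)=\sum_{n\ge1}n^{\alpha-1}|\widehat\mu(n)|^2 .
$$
The last assertion of the next theorem is \cite[Theorem 4.1]{BEKM}. It is proved there by means of Luecking's criterion and integral estimates with logarithmic weights.

\begin{thm}\label{capacity}
If $C_\varphi$ is compact on $\cD_\alpha$ and $s_k(C_\varphi)=o(k^{-(1-\alpha)/2})$, then $\caap_\alpha(E_\varphi)=0$. In particular, $\caap_\alpha(E_\varphi)=0$ whenever $C_\varphi\in\cS_p(\cD_\alpha)$ with $0<p\le2/(1-\alpha)$.
\end{thm}

As in \cite{EKSY} and \cite{BEKM}, the starting point is that a contact set of positive capacity keeps the norms $\|\varphi^n\|_\alpha$ away from zero. This follows from a classical estimate of Beurling and Salem--Zygmund \cite{B,KS}. We include the usual duality proof.

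\begin{lem}\label{trace}
Let $\mu$ be a probability measure on $\TT$ with $I_\alpha(\mu)<\infty$. Then
$$
\int_\TT|f(r\zeta)|\,d\mu(\zeta)\lesssim\|f\|_\alpha,\qquad f\in\cD_\alpha,\quad 0<r<1 .
$$
\end{lem}

\begin{proof}
Write $f(r\zeta)=v(\zeta)|f(r\zeta)|$ with $v$ Borel and unimodular. The integral equals $\langle f,g\rangle_\alpha$, where $g=\int_\TT v(\zeta)K_{r\zeta}\,d\mu(\zeta)$. For $w\in\DD$ the argument of $(1-w)^{-\alpha}$ is at most $\alpha\pi/2$ in modulus, so $|1-w|^{-\alpha}\lesssim\operatorname{Re}\,(1-w)^{-\alpha}$. Hence
$$
\|g\|_\alpha^2\le\iint\frac{d\mu(\zeta)\,d\mu(\xi)}{|1-r^2\overline\zeta\xi|^{\alpha}}
\lesssim\sum_{n\ge0}c_nr^{2n}|\widehat\mu(n)|^2\lesssim1+I_\alpha(\mu),
$$
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{capacity}}
Suppose that $E_\varphi$ carries a probability measure of finite energy. Apply Lemma \ref{trace} to $\varphi^k=C_\varphi z^k$ and let $r\to1$. By dominated convergence, $\|\varphi^k\|_\alpha\gtrsim1$ uniformly in $k\ge0$. The vectors $e_k=\sqrt{c_k}\,z^k$ are orthonormal. If $P$ is the orthogonal projection onto the span of $e_0,\dots,e_{n-1}$, then $C_\varphi P$ has rank at most $n$ and $s_k(C_\varphi P)\le s_k(C_\varphi)$. Therefore
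$$
\sum_{k=1}^ns_k(C_\varphi)^2\ge\|C_\varphi P\|_{\cS_2}^2=\sum_{k=0}^{n-1}c_k\|\varphi^k\|_\alpha^2\gtrsim n^\alpha .
$$
But the hypothesis makes the left-hand side $o(n^\alpha)$, a contradiction.

Finally, if $C_\varphi\in\cS_p(\cD_\alpha)$, then $k\,s_k(C_\varphi)^p\to0$ because the singular values decrease. For $p\le2/(1-\alpha)$ this gives $s_k(C_\varphi)=o(k^{-(1-\alpha)/2})$.\hfill$\Box$

\end{document}
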